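# BOUNDING THE INFINITE CHAIN WITH SMALL RINGS: "SIZE AVERAGING" AT HALF FILLING

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Averaging a cluster over the phase of its boundary condition gains nothing for a half-filled chain at large $U$. We show that one can average over the *size* of the ring instead, with weights of both signs. For the half-filled Peierls-Hubbard chain with any $U$ and any $V\ge0$, at a given temperature, rings of at most $N$ sites then reproduce the partition function and imaginary-time correlations of rings of order $N^2$ sites. The same partition functions give rigorous upper and lower bounds on the free energy and ground-state energy of the infinite chain. In the large-$U$ (spin-Peierls) limit we prove that the method reaches temperatures of order $(\log N/N)^2$, and that the ground-state bounds differ by $O(\log^4N/N^4)$, uniformly in the dimerization. At finite $U$ these two rates follow from a standard finite-size scaling law, which we do not prove.

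## INTRODUCTION

Gammel, Campbell and Loh [1] proposed estimating the properties of an infinite Peierls-Hubbard chain from weighted averages over small clusters. Their many-particle Bloch theorem is exact for a modified, "periodic" interaction at low filling. At half filling phase averaging is an approximation, and at large $U$ it stops helping, because the spins do not feel the phase. They noted that no prescription of proven accuracy was known for general $U$ and $V$.

Phase averaging has since become standard [2]. Its latest form, the momentum-mixing Hatsugai-Kohmoto model, is reported to converge as $N^{-2}$ for clusters of $N$ sites [3]. Conformal invariance predicts the same error for a single critical ring [4]. Fits to the predicted form may do better, but carry no guarantee. The Anderson bound and its semidefinite refinements have a general guarantee of $O(1/N)$, and the latter are observed to converge roughly as $N^{-2}$ in critical chains [5].

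At finite temperature, rings and linked-cluster expansions converge exponentially once $N$ exceeds the correlation length [6]. For a critical chain this means temperatures down to about $1/N$. Faster convergence is known at fixed temperature, with constants that grow rapidly on cooling [7].

We treat the unmodified Hamiltonian

$$H=\sum_\ell\Big[-t_\ell\sum_{s}(c^\dagger_{\ell s}c_{\ell+1\,s}+{\rm h.c.})+U(n_{\ell\uparrow}-\tfrac12)(n_{\ell\downarrow}-\tfrac12)+V(n_\ell-1)(n_{\ell+1}-1)\Big],\tag{1}$$

with $t_\ell=t_0-(-1)^\ell\alpha\delta\ge0$ and $V\ge0$. We also treat its large-$U$ limit [8], written in units of the mean exchange:

$$H=\sum_\ell J_\ell\,{\bf S}_\ell\cdot{\bf S}_{\ell+1},\qquad J_\ell=1-(-1)^\ell\eta,\qquad|\eta|\le1.\tag{2}$$

A *cell* is a pair of sites $2j-1,2j$. Let $Z_m(\beta)={\rm Tr}\,e^{-\beta H}$ for the ring of $m$ cells. In Eq. (1) the trace runs over all particle numbers, and particle-hole symmetry enforces half filling. Each spin species has the closed-shell boundary condition: periodic when its number is odd, antiperiodic when it is even.

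Let $f(\beta)$ and $e_0$ be the free energy and ground-state energy per site of the infinite chain. Our rates involve

$$G(m)=\log Z_m(\beta=m)+2m^2e_0,\qquad \Gamma=\Gamma(\beta)=1+\max_{2\le m\le\beta}G(m).\tag{3}$$

We take $\beta\ge2$ to be an integer, which the choice of energy unit always allows.

Cutting one bond and tiling the line with open chains shows that the ring's ground-state energy is at least $2me_0-O(1)$. Hence $G(m)\le C_0m$ always, with $C_0$ depending on the couplings. Boundedness of $G$ says that a single ring at $\beta=m$ has free-energy error $O(m^{-2})$ per site, as expected in conformal and gapped chains [4]. The constants $c,C,C_1,C_2$ below do not depend on the couplings.

Theorem 1 expresses a large ring as an average of small ones. Theorem 2 encloses $f$ and $e_0$, and shows that the $N^{-2}$ scaling law improves to $N^{-4}$, up to logarithms. Theorem 3 proves that law for Eq. (2).

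The closest earlier work is the proof of the Haldane gap [9]. It writes ring partition functions as moments of a self-adjoint transfer operator [10] on bond histories, and bounds the eigenvalues using particular polynomials at particular temperatures; see also [11]. We take the transfer construction from these papers. Its positivity is reflection positivity, applied to Peierls-Hubbard rings in [12]. The moment bounds [13] and the low-degree approximation of powers [14] are classical. We add a scale-by-scale approximation valid in trace norm, the resulting rates, and the uniform estimate for Eq. (2).

## SIZE AVERAGING AND THE TRANSFER OPERATOR

With our boundary condition, the Jordan-Wigner transformation turns Eq. (1) into a periodic chain with two Pauli spins per site. Rotate both spins by $\pi$ about the $x$ axis on even sites. A bond term becomes

$$-\frac{t_\ell}2\sum_s\big(\sigma^x_s\otimes\sigma^x_s+i\sigma_s^y\otimes i\sigma_s^y\big)-\frac V4(\sigma^z_\uparrow+\sigma^z_\downarrow)\otimes(\sigma^z_\uparrow+\sigma^z_\downarrow),$$

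and the site term remains $h=\frac U4\sigma^z_\uparrow\sigma^z_\downarrow$. For Eq. (2), rotate about the $y$ axis instead and put $h=0$. In both cases

$$H=\sum_\ell h_\ell-\sum_\ell\sum_\mu A^{(\ell)}_\mu\otimes A^{(\ell)}_\mu ,\tag{4}$$

where all matrices are real and $A^{(\ell)}_\mu$ depends only on the parity of $\ell$.

Expand $e^{-\beta H}$ in the bond terms. A *history* of a bond is a finite set of times in $(0,\beta)$, each with a label $\mu$. Histories carry Lebesgue measure on the ordered times and counting measure on the labels.

Suppose a site has history $u$ on its inter-cell bond and $u'$ on its intra-cell bond. Let $M(u,u')$ be the single-site trace of the time-ordered product of their matrices, with factors $e^{-\tau h}$ between events. This kernel is real. It is bounded by $4e^{\beta\|h\|}\prod\|A_\mu\|$, so it is square integrable and the expansion converges absolutely. Since a bond puts the same matrix at both ends, both sites of a cell have the same kernel. Integrating over histories gives

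$$Z_m={\rm Tr}\,\mathcal T^m\quad(m\ge2),\qquad \mathcal T=MM^\dagger\ge0.\tag{5}$$

The operator $\mathcal T$ is trace class. Its largest eigenvalue is $\lambda=e^{-2\beta f}\ge e^{-2\beta e_0}$.

For $m\le\beta$ we have $Z_m(\beta)\le Z_m(m)^{\beta/m}\le e^{\Gamma\beta/m}\lambda^m$. Moreover ${\rm Tr}(\mathcal T/\lambda)^m$ is nonincreasing in $m$, and $\lambda^\beta\le Z_\beta(\beta)$. Therefore

$${\rm Tr}\,(\mathcal T/\lambda)^m\le e^{\Gamma\max(1,\beta/m)}\quad(m\ge2),\qquad 0\le e_0-f(\beta)\le\frac{\Gamma}{2\beta^2}.\tag{6}$$

We want to replace a high power of $\mathcal T$ by a polynomial of low degree. A uniform approximation would not suffice, because its error is summed over all eigenvalues. We therefore double the power in stages. At each stage, the power already built suppresses the new error.

**Lemma.** *Let $\Lambda\ge\lambda$, $\hat{\mathcal T}=\mathcal T/\Lambda$ and $X\ge1$, and let $a\ge2$ be an integer. There is a polynomial $P_a$, divisible by $y^2$, of degree at most*

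$$n(a,X)=C_2\Big(\sqrt{\Gamma\beta}\,\log\beta+\sqrt{a(X+\Gamma)}\Big),\tag{7}$$

*such that $\|P_a(\hat{\mathcal T})-\hat{\mathcal T}^a\|_1\le e^{-X}$ in trace norm. On $[0,1]$ it satisfies $|P_a|\le1$. For $y\ge1$, the ratio $P_a(y)/y^2$ is nondecreasing and at least $\frac12$.*

*Proof.* Let $T_j$ be the Chebyshev polynomials, and let $S$ be a sum of $s$ independent random signs. Then $y^s=\mathbb E\,T_{|S|}(y)$. As in [14], put

$$q_{s,D}(y)=\mathbb E\big[T_{|S|}(y)\,1_{|S|\le D}\big],\qquad\epsilon=\mathbb P(|S|>D)\le2e^{-D^2/2s}.$$

This polynomial has degree at most $D$. On $[0,1]$ it obeys $|q_{s,D}|\le1$ and $|q_{s,D}-y^s|\le\epsilon$. It equals $1-\epsilon$ at $y=1$ and is nondecreasing beyond.

Let $m_i=\min(2^{i+1},a)$, and let $I$ be the first index with $m_I=a$. For $0\le i<I$ set

$$s_i=m_{i+1}-m_i\le m_i,\qquad D_i^2=2m_i\big[\Gamma\max(1,\beta/m_i)+X+I-i+1\big],$$

and $q_i=q_{s_i,D_i}$. Define $P^{(0)}=y^2$, $P^{(i+1)}=P^{(i)}q_i$ and $P_a=P^{(I)}$. We have

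$$P^{(i+1)}-y^{m_{i+1}}=\big(P^{(i)}-y^{m_i}\big)q_i+y^{m_i}\big(q_i-y^{s_i}\big).$$

By Eq. (6), step $i$ thus increases the trace-norm error by at most

$$\epsilon_i\,{\rm Tr}\,\hat{\mathcal T}^{m_i}\le2e^{-X-(I-i)-1}.$$

These terms sum to less than $e^{-X}$. The same bound holds for $\sum_i\epsilon_i$, so $\prod_iq_i(1)>\frac12$.

Finally,

$$D_i\le\sqrt{2\Gamma\beta}\;1_{m_i\le\beta}+\sqrt{2m_i(\Gamma+X+I-i+1)}.$$

The first term occurs at most $\log_2\beta$ times. The second sums to $O(\sqrt{a(X+\Gamma)})$, because $m_i<a\,2^{-(I-1-i)}$. ∎

Put $P_a=y^a$ for $a=0,1$. The averaging weights $x^{(a)}_m$ are defined by

$$\Lambda^aP_a(y/\Lambda)=\sum_mx^{(a)}_my^m .$$

Any upper bound on $\Gamma$ may be used in constructing them.

To include correlation functions, call a *block* a run of cells on which operators of norm at most one are inserted at fixed imaginary times. Fix two blocks of total length $w$. Let $Q(a,a')$ be the unnormalized thermal trace of the ring in which they are separated by $a$ and $a'$ plain cells. For $L=a+a'+w$, the correlation function is $Q(a,a')/Z_L$.

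**Theorem 1.** *For either model, all allowed couplings, and $L\ge2$,*

$$\Big|Z_L-\sum_mx^{(L)}_mZ_m\Big|\le e^{-X}\Lambda^L,\qquad\Big|Q(a,a')-\sum_{m,m'}x^{(a)}_mx^{(a')}_{m'}Q(m,m')\Big|\le2e^{-X}\Lambda^L,\tag{8}$$

*where only $m,m'\le n(L,X)$ occur.*

*Proof.* The first inequality is the Lemma combined with Eq. (5).

For the second, integrate over the internal histories of the blocks. This gives Hilbert-Schmidt kernels $\mathcal A,\mathcal B$ with $Q(a,a')={\rm Tr}(\mathcal A\mathcal T^a\mathcal B\mathcal T^{a'})$. Because Eq. (4) is real and reflection symmetric, $\mathcal A^\dagger$ is the kernel of the mirrored block, with complex conjugate operators inserted at the same times.

If this block has $w_A$ cells, ${\rm Tr}(\mathcal A\mathcal A^\dagger)^p$ is therefore a thermal trace on $2pw_A$ cells with contractions inserted. Hölder's inequality bounds it by $Z_{2pw_A}$. Letting $p\to\infty$ gives $\|\mathcal A\|\le\lambda^{w_A}$, and likewise for $\mathcal B$.

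Now replace $\hat{\mathcal T}^a$ and $\hat{\mathcal T}^{a'}$ by $P_a$ and $P_{a'}$, one at a time. The remaining power or polynomial has norm at most one, so each replacement costs at most $e^{-X}\Lambda^L$. ∎

Equation (8) plays the role of Bloch's theorem, with the interaction left intact. It covers the imaginary-time current correlation of the $L$-cell ring, which is the Laplace transform of its optical spectrum. That function is a sum of correlations between local currents; where their blocks overlap, merge them and use a plain cell as the second block.

## BOUNDS ON THE INFINITE CHAIN

Suppose $Z_2,\dots,Z_{2k+1}$ are known, so that the largest ring has $N=4k+2$ sites. For a real polynomial $R(y)=\sum_{i=1}^kr_iy^i$, the quantities

$${\rm Tr}\,R(\mathcal T)^2=\sum_{i,j}r_ir_jZ_{i+j},\qquad{\rm Tr}\,\mathcal TR(\mathcal T)^2=\sum_{i,j}r_ir_jZ_{i+j+1}$$

are size averages of the data. Define

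$$\lambda_-=\sup_R\frac{{\rm Tr}\,\mathcal TR(\mathcal T)^2}{{\rm Tr}\,R(\mathcal T)^2},\qquad\lambda_+=\max\big\{y\ge0:\ R(y)^2\le{\rm Tr}\,R(\mathcal T)^2\text{ for all }R\big\},\tag{9}$$

omitting zero denominators.

These are $k\times k$ matrix problems. If $B_{ij}=Z_{i+j}$ is invertible and $B'_{ij}=Z_{i+j+1}$, then $\lambda_-$ is the largest root of $\det(B'-yB)=0$. Similarly, $\lambda_+$ is the largest real root of $\sum_{i,j}(B^{-1})_{ij}y^{i+j}=1$. Neither requires knowledge of $\Gamma$.

For even $\beta\ge4$ put

$$e_-=-\frac{\log\lambda_+(\beta)}{2\beta},\qquad e_+=\frac{\log\lambda_+(\beta/2)-\log\lambda_-(\beta)}{\beta}.\tag{10}$$

**Theorem 2.** *For either model and all allowed couplings, $\lambda_-\le e^{-2\beta f}\le\lambda_+$ and $e_-\le e_0\le e_+$. If*

$$k\ge C_1\sqrt{\Gamma\beta}\,\log\beta,\tag{11}$$

*then*

$$\log\frac{\lambda_+}{\lambda_-}\le C\,\frac{(\Gamma+\log k)^2}{k^2},\qquad e_+-e_-\le\frac{2\Gamma}{\beta^2}+C\,\frac{(\Gamma+\log k)^2}{\beta k^2}.\tag{12}$$

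*If also $\lambda$ is simple and all other eigenvalues are at most $\lambda e^{-1/\xi}$, then*

$$\log(\lambda_+/\lambda_-)\le40\,e^{\Gamma-0.9k/\sqrt\xi}.\tag{13}$$

*Proof.* The quotient in Eq. (9) is a weighted mean of eigenvalues, so $\lambda_-\le\lambda$. The trace ${\rm Tr}\,R(\mathcal T)^2$ contains the term $R(\lambda)^2$, so $\lambda\le\lambda_+$. It follows that $e_-\le f\le e_0$.

The function $\log\lambda(\beta)+2\beta e_0$ is nonincreasing. Indeed, it is the limit of $m^{-1}\log{\rm Tr}\,e^{-\beta(H-E_m)}$, where $E_m$ is the ring's ground-state energy. Comparing $\beta/2$ with $\beta$ gives $e_0\le2f(\beta)-f(\beta/2)\le e_+$.

For the rates, measure eigenvalues in units of $\lambda$. Take $P=P_\beta$ from the Lemma, with $\Lambda=\lambda$ and $X=1$. If $C_1\ge8C_2$, its degree is at most $k/2$. Equation (6) gives

$${\rm Tr}\,P(\hat{\mathcal T})^2\le\|P(\hat{\mathcal T})\|_1\le2e^\Gamma .$$

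Let $D=\lfloor k/2\rfloor\ge k/3$, and use the trial polynomial $R(y)=P(y)T_D(y/b)$ with $0<b\le1$. It has two useful properties:

- Eigenvalues not exceeding $b$ contribute at most $2e^\Gamma$ to ${\rm Tr}\,R^2$.
- If $y\ge1$ and $y/b=\cosh\theta$ with $\theta\ge0$, then $R(y)\ge\frac14e^{D\theta}$.

First choose $b=1$ and write $\lambda_+/\lambda=\cosh\theta$. The definition of $\lambda_+$ forces $e^{2D\theta}\le32e^\Gamma$. Since $\log\cosh\theta\le\theta^2/2$,

$$\log(\lambda_+/\lambda)\le(\Gamma+4)^2/(8D^2).\tag{14}$$

Next choose $1/b=\cosh\theta$ with $2D\theta=\Gamma+4+2\log k$. Then $R(1)^2\ge2e^\Gamma k^2$, so eigenvalues not exceeding $b$ carry at most a fraction $k^{-2}$ of the weight. Hence $\lambda_-/\lambda\ge b(1-k^{-2})$, and

$$\log(\lambda/\lambda_-)\le\theta^2/2+2/k^2.$$

Together with Eq. (14), this proves the first part of Eq. (12).

If $\lambda_\pm$ were exact, $e_+-e_-$ would equal $f(\beta)-f(\beta/2)$, which is at most $2\Gamma/\beta^2$ by Eq. (6). Condition (11) also holds at $\beta/2$. Adding the errors at both temperatures gives the second part.

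For Eq. (13), choose $b=e^{-1/\xi}=1/\cosh\theta$, so that $\theta\ge\sqrt{2/\xi}$. Then

$${\rm Tr}\,R^2\le(1+\epsilon)R(1)^2,\qquad\epsilon=32e^{\Gamma-2D\theta}.$$

This gives $\lambda/\lambda_-\le1+\epsilon$. Since $R(y)\ge y^2R(1)$ for $y\ge1$, it also gives $(\lambda_+/\lambda)^4\le1+\epsilon$. Thus $\log(\lambda_+/\lambda_-)\le\frac54\epsilon$. ∎

### Comparison with a single ring

Theorem 2 supplies a computable normalization for Theorem 1. Assume Eq. (11), take $\Lambda=\lambda_+$, and replace $X$ by $X+\Gamma$ in the Lemma. If

$$L\le c\,k^2/(X+\Gamma)\tag{15}$$

with $c$ small enough, then $n(L,X+\Gamma)\le k/2$. Equation (14) also gives $\Lambda^L\le e^\Gamma\lambda^L\le e^\Gamma Z_L$. Rings of at most $N$ sites therefore determine $Z_L$ to relative error $e^{-X}$. They determine its correlation functions, for blocks with $w\le k$, to error $O(e^{-X})$.

At fixed temperature $\Gamma$ is a constant. The accessible length is then of order $N^2$ for every $U$ and $V\ge0$, with no further assumption. Likewise, Eq. (13) replaces the error $e^{-N/2\xi}$ of a single ring by $e^{-cN/\sqrt\xi}$. The exponent in $L\sim N^2$ cannot be raised by a better uniform approximation of $y^L$: Markov's inequality for derivatives forces the degree to be at least of order $\sqrt L$.

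Now suppose $\Gamma(\beta)\le\Gamma_*$ for all $\beta$. Condition (11) then holds up to $\beta=k^2/(4C_1^2\Gamma_*\log^2k)$. Throughout that range the free energy is enclosed to $O(\log^2N/\beta N^2)$. Taking the largest even $\beta$ in the range gives

$$e_-\le e_0\le e_+,\qquad e_+-e_-=O\!\left(\frac{\log^4N}{N^4}\right),\tag{16}$$

with a constant depending only on $\Gamma_*$.

The bounds also locate the self-consistent dimerization. Every minimizer of $e_0(\delta)+\frac12K\delta^2$ must satisfy

$$e_-(\delta)+\tfrac12K\delta^2\le\min_{\delta'}\big[e_+(\delta')+\tfrac12K\delta'^2\big].$$

Suppose Eq. (16) holds uniformly in $\delta$, and the total energy rises at least quadratically away from its minima. This test then fixes $\delta$ to within $O(\log^2N/N^2)$.

## THE LARGE-$U$ LIMIT

We now remove the assumption on $\Gamma$ in the regime where phase averaging fails.

**Theorem 3.** *For Eq. (2), $G(m)\le C$ for all $m\ge2$ and all $|\eta|\le1$. Consequently Eq. (16) holds uniformly in $\eta$.*

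*Proof.* We show that doubling the length or the inverse temperature squares the partition function, up to a bounded factor. Translating by one site, we may assume $\eta\ge0$.

*Random-cluster form.* We use the loop representation of [15]. Write ${\bf S}_\ell\cdot{\bf S}_{\ell+1}=\frac14-\Pi_\ell$, where $\Pi_\ell$ projects on the singlet. Then

$$Z_m(\beta)=e^{-m\beta/2}\lim_{\Delta\to0}{\rm Tr}\Big[\prod_{\ell\ \rm odd}(1+\Delta J_\ell\Pi_\ell)\prod_{\ell\ \rm even}(1+\Delta J_\ell\Pi_\ell)\Big]^{\beta/\Delta}.$$

Associate the factors with the edges of a square-lattice torus having $\nu=m\beta/\Delta$ vertices. An odd bond gives a time-like edge, declared open when the term $1$ is chosen. An even bond gives a space-like edge, declared open when $\Pi_\ell$ is chosen.

After the sublattice rotation, $2\Pi_\ell=\sum_{s,s'}|ss\rangle\langle s's'|$. Each chosen projector therefore contributes $\Delta J_\ell/2$, and each closed spin loop contributes $2$.

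The loops are the boundaries of the thickened open clusters. By Euler's formula their number is $2\kappa-2\gamma+|\omega|-\nu$. Here $|\omega|$ counts open edges, $\kappa$ counts clusters, and $\gamma\in\{0,1\}$ is the total genus. The trace thus equals $[\Delta(1+\eta)/4]^\nu\,Y$ times a factor in $[\frac14,1]$, where

$$Y=\sum_\omega4^{\kappa(\omega)}\prod_{e\ \rm open}v_e,\qquad v_{\rm time}=\frac4{\Delta(1+\eta)},\qquad v_{\rm space}=\Delta(1-\eta).$$

This is the random-cluster model with cluster weight 4. We use its domain Markov property, the FKG inequality, and its monotonicity in edge weights and boundary conditions [16].

*Crossing estimate.* At $\eta=0$, the limit $\Delta\to0$ is the critical quantum random-cluster model, with cuts at rate $\frac14$ and bridges at rate $1$. Duminil-Copin, Li and Manolescu [17] proved that it has the strong Russo-Seymour-Welsh property. We use the following form.

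> For each $\rho\ge1$ there is $c(\rho)>0$ such that, for all large $n$, an $n\times\rho n$ rectangle of either orientation is crossed lengthwise by a dual path with probability at least $c(\rho)$. This holds for every boundary condition on the rectangle enlarged by $n$ on each side.

Lengths here are measured in cells and in units of imaginary time. For each fixed rectangle the estimate holds, with a smaller constant, for all sufficiently small $\Delta$. It extends to $\eta>0$ because both edge weights decrease with $\eta$.

Take the torus with $m$ cells and $\beta=m$, and cut it into two spatial halves. Alternatively, take the torus with $2m$ cells and $\beta=m$, and cut it into two temporal halves. In either case we obtain edge-disjoint cylinders $S$ and $E$, of width about $m/2$ and circumference at most $2m$. They share two circles of vertices, $\partial_1$ and $\partial_2$.

Cover the middle circle of either cylinder by a bounded number of overlapping rectangles of width $n\approx m/20$. Ask for dual crossings along the rectangles and across their overlaps. Together these contain a dual circuit around the cylinder. By FKG, for $m\ge m_0$ and any boundary condition,

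$$\mathbb P(\mathcal D)\ge c,\qquad\mathcal D=\{\text{no open path in the cylinder joins }\partial_1\text{ to }\partial_2\}.\tag{17}$$

Here $c$ and $m_0$ are independent of $\eta$.

*Factorization.* This step adapts the usual derivation of mixing from crossing estimates [18]. Let $\pi_i$ be a partition of $\partial_i$, with $0$ denoting the partition into single vertices. Let $W(\pi_1,\pi_2)$ be the partition function of $S$ with each class wired together. Write $\mathbb P^{\pi_1,\pi_2}$ and $\mathbb E^{\pi_1,\pi_2}$ for the corresponding probability and expectation. We claim that

$$c\,W(\pi_1,\pi_2)\le\frac{W(\pi_1,0)\,W(0,\pi_2)}{W(0,0)}\le W(\pi_1,\pi_2).\tag{18}$$

Fix $\pi_1$ and put

$$r(\pi_2)=\frac{W(\pi_1,\pi_2)}{W(0,\pi_2)}=\mathbb E^{0,\pi_2}F_{\pi_2},\qquad F_{\pi_2}(\omega)=4^{\kappa(\omega;\pi_1,\pi_2)-\kappa(\omega;0,\pi_2)}.$$

Wiring by $\pi_1$ produces fewer mergers of clusters when more connections already exist. Thus $F$ increases with both $\omega$ and $\pi_2$, and monotonicity gives $r(\pi_2)\ge r(0)$.

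On $\mathcal D$ we have $F_{\pi_2}=F_0$, and this function depends only on the clusters meeting $\partial_1$. Condition on the clusters meeting $\partial_2$, which on $\mathcal D$ avoid $\partial_1$. The remaining configuration has free boundary conditions on a subgraph, so it is dominated by $\mathbb P^{0,0}$. Using Eq. (17),

$$c\,r(\pi_2)\le r(\pi_2)\,\mathbb P^{\pi_1,\pi_2}(\mathcal D)=\mathbb E^{0,\pi_2}\big[F_{\pi_2}1_{\mathcal D}\big]\le\mathbb E^{0,0}F_0=r(0).$$

This proves Eq. (18).

*Doubling.* A configuration $\zeta$ on $E$ that lies in $\mathcal D$ induces separate partitions $\pi_1(\zeta)$ and $\pi_2(\zeta)$. Let $z(\zeta)$ be the product of its open edge weights, times 4 for each cluster meeting neither circle. Applying Eq. (17) to $E$, conditionally on the configuration in $S$, gives

$$\sum_{\zeta\in\mathcal D}z(\zeta)\,W(\pi_1(\zeta),\pi_2(\zeta))\ge cY.$$

The doubled torus consists of cylinders $E,S,E',S'$ in cyclic order. Keep only the configurations in which both $E$ and $E'$ satisfy $\mathcal D$. Its partition function then obeys

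$$Y'\ge\sum_{\zeta,\zeta'\in\mathcal D}z(\zeta)z(\zeta')\,W(\pi_1(\zeta'),\pi_2(\zeta))\,W(\pi_1(\zeta),\pi_2(\zeta'))\ge c^4Y^2 .$$

In the last step, Eq. (18) lets us exchange $\pi_1(\zeta)$ and $\pi_1(\zeta')$ at the cost of a factor $c^2$.

The extensive prefactors square exactly under doubling. Letting $\Delta\to0$ and setting $c'=c^4/4$, we obtain

$$Z_{2m}(m)\ge c'Z_m(m)^2,\qquad Z_{2m}(2m)\ge c'Z_{2m}(m)^2 .$$

Hence $G(2m)\ge4G(m)-3|\log c'|$. Iteration gives

$$G(m)\le|\log c'|+4^{-j}G(2^jm).$$

The last term vanishes as $j\to\infty$, because $G(m)\le C_0m$. That same bound, whose constant is uniform in $\eta$, covers $m<m_0$. ∎

The results have several limits. At finite $U$ the intervals of Theorem 2 are rigorous, but their $N^{-4}$ width depends on the boundedness of $G$, which we have proved only for Eq. (2). Positivity of $\mathcal T$ uses half filling. We control optical correlations in imaginary time, and claim no improved real-frequency resolution. The weights involve large cancellations, so the method requires high-precision diagonalization and is unsuited to noisy Monte Carlo data. Finally, the rates are asymptotic: we have neither optimized the constants nor carried out numerical tests.
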